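# An elementary proof of strong order one for the Euler method for random ODEs with semi-martingale noise

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kloeden and Rosa proved that the Euler method for $\mathrm{d}X_t/\mathrm{d}t=f(t,X_t,Y_t)$ has strong order 1 when the noise is a semi-martingale, under suitable bounds on $f$ and on the noise. We give a short proof that uses no stochastic calculus. The quadrature error along the exact solution equals the time step times an average of sums of increments over non-overlapping intervals. Taylor's formula and the orthogonality of martingale increments bound these sums. Jumps need no separate treatment, and the total variation of the finite-variation part needs only a first moment. An appendix covers initial conditions that anticipate the noise, which the original statement allows but to which the Itô isometry does not apply.

## 1. Introduction

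Consider the **random ordinary differential equation**

$$
\frac{\mathrm{d}X_t}{\mathrm{d}t}=f(t,X_t,Y_t),\qquad t\in I=[0,T], \tag{1.1}
$$

driven by a stochastic process $\{Y_t\}_{t\in I}$ and started from a random variable $X_0$. For $N\in\mathbb N$, put $h=T/N$ and $t_j=jh$. Starting from an approximation $X_0^N$ of $X_0$, the Euler method computes

$$
X^N_{t_{j+1}}=X^N_{t_j}+h\,f(t_j,X^N_{t_j},Y_{t_j}),\qquad j=0,\dots,N-1. \tag{1.2}
$$

The method has *strong order* $\theta$ if $\max_j\mathbb E\|X_{t_j}-X^N_{t_j}\|\le c\,h^\theta$ with $c$ independent of $N$.

For $\theta$-Hölder noises, Wang, Cao, Han and Kloeden [10] obtained order $\theta$, which improves to order 1 for Itô diffusions. Kloeden and Rosa [5, Theorem 7.1] extended order 1 to semi-martingale noises, with or without jumps. The same rate is known for the Riemann sums of a semi-martingale, in the sense of tightness or convergence in law; see Jacod, Jakubowski and Mémin [3] and Jacod and Protter [4, Chapter 6]. Hirokane [2] recently found the limit law of the Euler error for additive semi-martingale noise. These limit theorems do not imply moment bounds, and we know of no proof of the strong estimate in this generality other than that of [5].

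That proof expands $f$ by the Itô formula with jumps and exchanges the order of integration in each resulting term, one of them a stochastic integral. It then applies the Itô isometry, controls quadratic covariations and sums of jumps by the Doob and Burkholder–Davis–Gundy inequalities, and uses a moment bound for the Euler approximations.

Our aim is to prove the theorem without any of these tools. We keep the guiding idea of [5], which is to add up the local errors before taking norms. To see how the rest simplifies, write $G_t=f(t,X_t,Y_t)$. The Euler error is controlled by the quadrature error

$$
Q_j=\int_0^{t_j}G_s\,\mathrm{d}s-h\sum_{i<j}G_{t_i}
=\int_0^h\sum_{i<j}\big(G_{t_i+u}-G_{t_i}\big)\,\mathrm{d}u. \tag{1.3}
$$

The integral in $u$ already supplies the factor $h$, so the sum need only be *bounded* in mean for each fixed $u$. This is a question about finitely many increments over the non-overlapping intervals $[t_i,t_i+u]$. One Taylor expansion splits the sum into a discrete martingale and remainders whose norms have a bounded expected sum.

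The ingredients are classical. The Taylor expansion is the opening step of the usual proof of Itô's formula, and we never pass to the limit. Separating martingale differences from smaller remainders is the mechanism of Milstein's mean-square convergence theorem [7, Section 1.1]. The reduction to a quadrature error is standard, and is combined with discrete martingales in the analysis of randomized schemes by Kruse and Wu [6].

Sections 2–5 contain the whole proof when $X_0$ does not anticipate the noise. This is the situation presupposed by the Itô isometry in [5]. The statement in [5], however, allows any integrable $X_0$. Enlarging the filtration by $X_0$ does not settle that case, since it can destroy the martingale property: take a Wiener noise and $X_0=Y_T$. Only one inequality in our proof is affected, and Appendix A proves it for arbitrary $X_0$.

## 2. Assumptions and pathwise solutions

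We write $\|\cdot\|$ for the Euclidean norm and for the induced norms of linear and bilinear maps. The filtered probability space $(\Omega,\mathcal F,(\mathcal F_t),\mathbb P)$ is complete, and $\mathcal F_0$ contains the null sets.

**Standing Hypothesis 2.1.** *There are nonnegative constants $c_L,c_0,c_1,c_2,c_3,c_4,c_7$ for which the following hold.*

1. *The function $f:I\times\mathbb R^d\times\mathbb R^k\to\mathbb R^d$ is continuous, of class $C^1$ in $t$ and of class $C^2$ in $y$, with*
$$
\|f(t,x,y)-f(t,x',y)\|\le c_L\|x-x'\|,
$$
$$
\|\partial_tf\|\le c_1+c_2\|x\|+c_3\|y\|,\qquad \|D_yf\|\le c_4,\qquad \|D_{yy}f\|\le c_7.
$$

2. *The noise is an adapted càdlàg process $Y_t=Y_0+F_t+Z_t$, where $F_0=Z_0=0$, the process $F$ has total variation $V$ on $I$, and $Z$ is a martingale. Moreover,*
$$
\mathbb E\|Y_0\|<\infty,\qquad \mathbb EV<\infty,\qquad \sigma^2:=\mathbb E\|Z_T\|^2<\infty.
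$$

3. *The initial conditions are $\mathcal F$-measurable, with $\mathbb E\|X_0\|<\infty$ and $\mathbb E\|X_0-X_0^N\|\le c_0h$ for every $N$.*

**Remark 2.1.** The hypotheses of [5, Theorem 7.1] imply these, and the constants have the same names. That theorem assumes in addition that $\mathbb EV^2$ and $\int_0^T\mathbb E\|f(t,0,Y_t)\|\,\mathrm{d}t$ are finite.

With $b=\max_{t\in I}\|f(t,0,0)\|$, we have

$$
\|f(t,x,y)\|\le b+c_L\|x\|+c_4\|y\|. \tag{2.1}
$$

Càdlàg paths are bounded on $I$. So, outside a null set independent of $x$, Picard iteration gives a unique solution of

$$
\varphi_t(x)=x+\int_0^tf(s,\varphi_s(x),Y_s)\,\mathrm{d}s,
$$

and shows that $\varphi_t(x)$ is $\mathcal F_t$-measurable. By Gronwall's inequality, $x\mapsto\varphi_t(x)$ is Lipschitz with constant $e^{c_LT}$. The solution of (1.1) is $X_t=\varphi_t(X_0)$, and it is adapted if $X_0$ is $\mathcal F_0$-measurable. We keep the notation $G_t=f(t,X_t,Y_t)$.

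**Lemma 2.1.** *Under Standing Hypothesis 2.1,*

$$
K:=\sup_{t\in I}\mathbb E\big[\|X_t\|+\|Y_t\|+\|G_t\|\big]<\infty.
$$

*Proof.* First, $\mathbb E\|Y_t\|\le\mathbb E\|Y_0\|+\mathbb EV+\sigma$. Next, (2.1) and Gronwall's inequality give

$$
\|X_t\|\le e^{c_LT}\Big(\|X_0\|+bT+c_4\int_0^T\|Y_s\|\,\mathrm{d}s\Big),
$$

and the right side is integrable. The bound for $G_t$ now follows from (2.1). ∎

## 3. Increments of the martingale part

For given $N$ and $u\in[0,h]$, set

$$
\xi_i=Z_{t_i+u}-Z_{t_i},\qquad i=0,\dots,N-1. \tag{3.1}
$$

Then $\xi_i$ is $\mathcal F_{t_{i+1}}$-measurable and $\mathbb E[\xi_i\mid\mathcal F_{t_i}]=0$.

**Lemma 3.1.** *Under Standing Hypothesis 2.1,*

$$
\sum_{i<N}\mathbb E\|\xi_i\|^2\le\sigma^2. \tag{3.2}
$$

*If each $A_i$ is an $\mathcal F_{t_i}$-measurable $d\times k$ matrix with $\|A_i\|\le a$, then, for $j\le N$,*

$$
\mathbb E\Big\|\sum_{i<j}A_i\xi_i\Big\|\le a\sigma. \tag{3.3}
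$$

*Proof.* Martingale increments are orthogonal, so $\mathbb E\|\xi_i\|^2$ is the increment over $[t_i,t_i+u]$ of the nondecreasing function $t\mapsto\mathbb E\|Z_t\|^2$. These intervals do not overlap, which gives (3.2). The terms $A_i\xi_i$ are again martingale differences, so

$$
\mathbb E\Big\|\sum_{i<j}A_i\xi_i\Big\|^2=\sum_{i<j}\mathbb E\|A_i\xi_i\|^2\le a^2\sigma^2.
$$

The Cauchy–Schwarz inequality gives (3.3). ∎

## 4. Reduction of the global error to sums of increments

**Proposition 4.1.** *Under Standing Hypothesis 2.1, suppose that*

$$
\mathbb E\Big\|\sum_{i<j}\big(G_{t_i+u}-G_{t_i}\big)\Big\|\le C\qquad\text{for all } j\le N,\ u\in[0,h]. \tag{4.1}
$$

*Then $\mathbb E\|X_{t_j}-X^N_{t_j}\|\le(c_0+C)\,e^{c_LT}h$ for all $j\le N$.*

*Proof.* Let $e_j=X_{t_j}-X^N_{t_j}$. Integrating (1.1) and summing (1.2) gives

$$
e_j=e_0+Q_j+h\sum_{i<j}\big(f(t_i,X_{t_i},Y_{t_i})-f(t_i,X^N_{t_i},Y_{t_i})\big).
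$$

By (1.3) and (4.1), $\mathbb E\|Q_j\|\le Ch$. Hence

$$
\mathbb E\|e_j\|\le(c_0+C)h+c_Lh\sum_{i<j}\mathbb E\|e_i\|.
$$

Induction yields $\mathbb E\|e_j\|\le(c_0+C)h(1+c_Lh)^j$, and $(1+c_Lh)^j\le e^{c_LT}$. ∎

## 5. Strong convergence of order one

**Theorem 5.1.** *Under Standing Hypothesis 2.1, there is a constant $c$ such that*

$$
\max_{j=0,\dots,N}\mathbb E\big\|X_{t_j}-X^N_{t_j}\big\|\le c\,\frac TN\qquad\text{for all }N\in\mathbb N.
$$

*Proof.* We verify (4.1) with $C$ independent of $N$. Fix $u\in[0,h]$, take $\xi_i$ from (3.1), and define $r_i$ by

$$
G_{t_i+u}-G_{t_i}=A_i\xi_i+r_i,\qquad A_i=D_yf(t_i,X_{t_i},Y_{t_i}). \tag{5.1}
$$

Write $s=t_i$ and $t=t_i+u$, so that $Y_t=Y_s+\xi_i+(F_t-F_s)$. Changing one argument at a time,

$$
\begin{aligned}
r_i={}&f(t,X_t,Y_t)-f(s,X_t,Y_t)\\
&+f(s,X_t,Y_t)-f(s,X_s,Y_t)\\
&+f(s,X_s,Y_t)-f(s,X_s,Y_s+\xi_i)\\
&+f(s,X_s,Y_s+\xi_i)-f(s,X_s,Y_s)-A_i\xi_i.
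\end{aligned}
$$

Apply the mean value inequality to the first and third lines, the Lipschitz condition to the second, and Taylor's formula to the fourth:

$$
\|r_i\|\le h\big(c_1+c_2\|X_t\|+c_3\|Y_t\|\big)+c_L\int_s^t\|G_\tau\|\,\mathrm{d}\tau+c_4\|F_t-F_s\|+\frac{c_7}2\|\xi_i\|^2.
$$

The intervals $[t_i,t_i+u]$ do not overlap, so the norms of the increments of $F$ add up to at most $V$. Lemma 2.1 and (3.2) then give

$$
\sum_{i<N}\mathbb E\|r_i\|\le C_1:=T\big(c_1+(c_2+c_3+c_L)K\big)+c_4\,\mathbb EV+\frac{c_7}2\sigma^2. \tag{5.2}
$$

It remains to show that

$$
\mathbb E\Big\|\sum_{i<j}A_i\xi_i\Big\|\le C_2, \tag{5.3}
$$

with $C_2$ independent of $N$, $j$ and $u$. If $X_0$ is $\mathcal F_0$-measurable, then $A_i$ is $\mathcal F_{t_i}$-measurable, and (3.3) gives (5.3) with $C_2=c_4\sigma$. For general $X_0$, inequality (5.3) is Lemma A.2 below.

Thus (4.1) holds with $C=C_1+C_2$, and Proposition 4.1 proves the theorem with $c=(c_0+C_1+C_2)e^{c_LT}$. ∎

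**Remark 5.1.** The appendix is unnecessary whenever $Z$ remains a martingale after $X_0$ is adjoined to the filtration, for instance when $X_0$ is independent of $\mathcal F_T$. One simply uses the enlarged filtration. The approximations $X^N_{t_j}$ never need to be adapted, because the expansion is made along the exact solution.

**Remark 5.2.** For $\mathcal F_0$-measurable $X_0$, the maximum can be moved inside the expectation. Carried out pathwise, the induction in Proposition 4.1 gives $\max_j\|e_j\|\le e^{c_LT}(\|e_0\|+\max_j\|Q_j\|)$. By (1.3), (5.1), (5.2) and Doob's inequality for the discrete martingale $\sum_{i<j}A_i\xi_i$, we have $\mathbb E\max_j\|Q_j\|\le(C_1+2c_4\sigma)h$.

## Appendix A. Anticipating initial conditions

For a deterministic starting point $x$, the sum in (5.3) is a martingale. We estimate it as a function of $x$ and then substitute $x=X_0$. Such substitutions are a standard device for anticipating data (see [9]), and the estimate below is a version of Kolmogorov's dyadic chaining.

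Orthogonality is replaced by the following deterministic inequality ([8, Proposition 2.1]; in this form, [1, Lemma 2.4]). For a finite measure $\mu$, an exponent $2\le p<\infty$ and real functions $v,w\in L^p(\mu)$,

$$
\|v+w\|_p^2\le\|v\|_p^2+\int J(v)\,w\,\mathrm{d}\mu+(p-1)\|w\|_p^2, \tag{A.1}
$$

where $J(v)=2\|v\|_p^{2-p}|v|^{p-2}v$ and $J(0)=0$. This is Taylor's formula again: Hölder's inequality bounds the second derivative of $\tau\mapsto\|v+\tau w\|_p^2$ by $2(p-1)\|w\|_p^2$.

**Lemma A.1.** *Let $\xi_i$ be as in (3.1). For $x\in\mathbb R^d$, let $A_i(x)$ be $\mathcal F_{t_i}$-measurable $d\times k$ matrices such that, almost surely, for all $x,x'$,*

$$
\|A_i(x)\|\le a,\qquad\|A_i(x)-A_i(x')\|\le a\|x-x'\|^{1/2}.
$$

*Then, for every integrable random vector $U$ in $\mathbb R^d$ and every $j\le N$,*

$$
\mathbb E\Big\|\sum_{i<j}A_i(U)\xi_i\Big\|\le C_d\,a\sigma\,\big(1+\mathbb E\|U\|\big)^{1/2},
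$$

*where $C_d$ depends only on $d$.*

*Proof.* The constant $C_d$ may change from line to line. Treating the $d$ components separately, we may assume that the $A_i(x)$ are row vectors. Let $\pi_nx=2^{-n}\lfloor2^nx\rfloor$, coordinatewise, and put

$$
B_{i,0}(x)=A_i(\pi_0x),\qquad B_{i,n}(x)=A_i(\pi_nx)-A_i(\pi_{n-1}x)\quad(n\ge1).
$$

Then $\|B_{i,n}(x)\|\le C_d\,a\,2^{-n/2}$, and by continuity

$$
\sum_{i<j}A_i(x)\xi_i=\sum_{n\ge0}M_n(x),\qquad M_n(x):=\sum_{i<j}B_{i,n}(x)\xi_i. \tag{A.2}
$$

Take $p=4d$ and the finite measure $\mu(\mathrm{d}x)=(1+\|x\|)^{-2d}\,\mathrm{d}x$ on $\mathbb R^d$. Apply (A.1) with $v=\sum_{l<i}B_{l,n}\xi_l$ and $w=B_{i,n}\xi_i$. The middle term is $\big(\int J(v)B_{i,n}\,\mathrm{d}\mu\big)\xi_i$. Its first factor is $\mathcal F_{t_i}$-measurable, and is square-integrable because Hölder's inequality bounds it by $C_d\,a\|v\|_p$. So this term has mean zero. Summing over $i$ and using (3.2),

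$$
\mathbb E\|M_n\|_p^2\le(p-1)\sum_{i<j}\mathbb E\|B_{i,n}\xi_i\|_p^2\le C_d\,a^2\sigma^2\,2^{-n}. \tag{A.3}
$$

The function $M_n$ is constant on the dyadic cube of side $2^{-n}$ containing $x$. That cube has $\mu$-measure at least $2^{-nd}(1+\sqrt d+\|x\|)^{-2d}$. Since $p=4d$, it follows that

$$
|M_n(x)|\le C_d\,2^{n/4}(1+\|x\|)^{1/2}\,\|M_n\|_p\qquad\text{for every }x.
$$

Now put $x=U$. The Cauchy–Schwarz inequality and (A.3) give

$$
\mathbb E|M_n(U)|\le C_d\,a\sigma\,2^{-n/4}\big(1+\mathbb E\|U\|\big)^{1/2}.
$$

Summing over $n$ in (A.2) completes the proof. ∎

**Lemma A.2.** *Under Standing Hypothesis 2.1, inequality (5.3) holds with $C_2$ independent of $N$, $j$ and $u$.*

*Proof.* We first show that $D_yf$ is $1/2$-Hölder in $x$, by Landau's interpolation argument. Fix $t$ and $x\ne x'$, and let $g(y)=f(t,x,y)-f(t,x',y)$. Then $\|g\|\le c_L\|x-x'\|$ and $\|D^2g\|\le2c_7$. For a unit vector $e$ and $\rho>0$, Taylor's formula for $g(y+\rho e)$ gives

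$$
\rho\,\|Dg(y)e\|\le2c_L\|x-x'\|+c_7\rho^2.
$$

Choosing $\rho=\|x-x'\|^{1/2}$, we obtain

$$
\|D_yf(t,x,y)-D_yf(t,x',y)\|\le(2c_L+c_7)\|x-x'\|^{1/2}.
$$

By the properties of $\varphi$ in Section 2, the matrices $A_i(x)=D_yf(t_i,\varphi_{t_i}(x),Y_{t_i})$ satisfy the hypotheses of Lemma A.1 with

$$
a=\max\{c_4,\ (2c_L+c_7)e^{c_LT/2}\}.
$$

The matrices in (5.3) are $A_i(X_0)$, so we may take $C_2=C_d\,a\sigma(1+\mathbb E\|X_0\|)^{1/2}$. ∎
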